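\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Nm}{\mathbb N}
\newcommand{\Cm}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calL}{\mathcal L}

\title{A short existence and uniqueness proof for Schr\"odinger equations with fractional multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Pinaud's theorem on pathwise $H^q(\Rm^n)$ solutions, $n\leq 3$, of non-linear Schr\"odinger equations driven by a multiplicative $Q$-fractional Brownian motion with Hurst index $H\in(\frac12,1)$. The proof rests on a scalar fact: for a fractional Brownian motion $\beta$, the integral $\int_0^t e^{iar}d\beta_r$ is H\"older continuous in $t$, of any order less than $H$, uniformly in $a\in\Rm$. It follows that the noise, in the interaction picture, is a H\"older path of bounded operators, and the equation reduces to an ordinary differential equation. We need neither Kato's theory of evolution operators nor estimates on random tensors. The argument also lowers the spatial regularity required of the noise from $H^{q+4}$ to $H^{\max(q,2)}$, and does not require the non-linearity to be phase invariant.
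\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{SSE}
\left\{
\begin{array}{l}
d\Psi=i\Delta\Psi\,dt-i\Psi\,dB_t-ig(\Psi)\,dt,\qquad t>0,\quad x\in\Rm^n,\quad n\leq 3,\\[1mm]
\Psi(0)=\Psi_0.
\end{array}
\right.
\end{equation}
Here $g$ is a non-linearity, and the real field $B_t=B(t,x)$ is a fractional Brownian motion in $t$ with Hurst index $H>\frac12$. The stochastic integral is taken path by path. The equation arises formally for paraxial beams in random media with long-range correlations. Pinaud \cite{pinaud} proved that it has a unique local solution in $H^q(\Rm^n)$ when the noise has spatial regularity $H^{q+4}(\Rm^n)$. Our purpose is to give a simpler proof of this theorem.

The difficulty is the lack of time regularity of the group $S_t=e^{it\Delta}$. For parabolic equations, the analyticity of the semigroup gives a pathwise meaning to the mild formulation \cite{MN}, whereas $S_t$ is not even continuous in operator norm. The solution found in \cite{pinaud} is to remove the noise by the change of phase $\varphi=e^{iB}\Psi$; see \cite{BRZ} for the same device with a Wiener noise. This produces a magnetic Schr\"odinger equation, with an unbounded first order term that is not differentiable in time. That equation is solved with Kato's theory \cite{kato73}, commutator estimates, an approximation argument for odd $q$ and $q=0$, and a duality argument. The return to \eqref{SSE} then uses an infinite dimensional change of variables formula, a regularization of the noise and fractional integrations by parts.

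A more recent approach, which is the closest to ours, integrates the group and the noise together before they act on the unknown. For \eqref{SSE}, this leads to the operators
\begin{equation}\label{defX}
X_t=\int_0^t S_{-r}\,dB_r\,S_r.
\end{equation}
Operator-valued drivers were used for the heat equation by Gubinelli and Tindel \cite{GT}, who estimated them in Hilbert--Schmidt norm. Chapouto, Li and Oh \cite{CLO} developed the method for dispersive equations, and they control the operator norm with a random tensor estimate for stochastic integrals. Their paper concerns wave equations on the torus; see \cite{CGLLO} for modulated KdV and Schr\"odinger equations, and \cite{SLO} for the heat equation. Results for non-linear Schr\"odinger equations have been announced \cite{oh}, but we have not seen a written proof of these. The idea of solving a Young equation driven by \eqref{defX} belongs to this line of work.

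Our contribution is to show that, in the setting of \cite{pinaud}, no theory of random operators is needed to bound $X$. We use two observations:
\begin{itemize}
\item[(i)] in Fourier variables, each mode $\beta$ of the noise enters the kernel of $X_t$ only through the scalar $Z_t(a)=\int_0^te^{iar}d\beta_r$, evaluated at $a=|\xi|^2-|\eta|^2$;
\item[(ii)] since $H>\frac12$, the variance of $Z_t(a)$ decays like a power of $|a|$, and this makes $Z_t(a)$ H\"older continuous in $t$ \emph{uniformly in $a$}.
\end{itemize}
We may therefore put absolute values inside the kernel, and the bound on $X$ becomes the product estimate in Sobolev spaces. The model for (ii) is the notion of irregular path of Catellier, Chouk and Gubinelli \cite{CaG,ChG}, which is a bound on $\int_s^te^{iaw_r}dr$ for all frequencies at once. In our case the random path is the integrator instead of the phase.

The remainder of the proof consists of two contractions and a first order expansion of the increments of $\Psi$, in the manner of Gubinelli \cite{gubinelli} and Davie \cite{davie}. All values of $q$ are treated together, nothing is regularized, and the magnetic evolution operator of \cite{pinaud} is obtained from a formula. Besides elementary facts on Sobolev spaces and Gaussian variables, we only use Young's integral and the Garsia--Rodemich--Rumsey inequality.

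Section \ref{prelim} contains the notation and two lemmas, whose proofs are in the appendix. The theorem is stated in section \ref{main}. We solve the linear equation in section \ref{linear} and the non-linear one in section \ref{back}.

\section{Preliminaries}\label{prelim}

\noindent\textbf{Notation.} We write $H^m=H^m(\Rm^n)$, with norm $\|(1+|\xi|^2)^{m/2}\hat u\|_{L^2}$, where $\hat u$ is the unitary Fourier transform. Both the $L^2$ product and the duality between $H^{-m}$ and $H^m$ are denoted by $(u,w)=\int\overline uw\,dx$. The group $S_t$ is unitary and strongly continuous on each $H^m$, and
\begin{equation}\label{group}
(S_t-S_s)u=i\int_s^t\Delta S_ru\,dr,\qquad \|S_t-S_s\|_{\calL(H^m,H^{m-2})}\leq|t-s|.
\end{equation}
We fix an integer $k\geq2$ and set $V=H^k$. Since $k>\frac n2$,
\begin{equation}\label{product}
\|bu\|_{H^m}\leq C\|b\|_V\|u\|_{H^m},\qquad |m|\leq k.
\end{equation}
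Indeed, $H^k$ is an algebra, and the other cases follow by duality and interpolation. Let $\calA$ be the Banach algebra of the operators on $H^{-k}$ that restrict to bounded operators on $H^m$ for all integers $|m|\leq k$, with norm $\max_m\|\cdot\|_{\calL(H^m)}$. By \eqref{product}, multiplication embeds $V$ continuously in $\calA$.

For a path $u$ in a Banach space $E$, we write $u_t=u(t)$ and $u_{st}=u_t-u_s$. The seminorm of the H\"older space $\calC^{0,\gamma}(0,T,E)$ is $[u]_\gamma$. We write
$$
A(s,t)\approx A'(s,t)\quad\textrm{in }E
$$
when $\|A(s,t)-A'(s,t)\|_E=o(t-s)$ as $t-s\to0$, uniformly in $0\leq s<t\leq T$. For $h\in\calC^0(0,T,E)$, summation along partitions shows that
\begin{equation}\label{ftc}
u_{st}\approx(t-s)h_s\quad\Longleftrightarrow\quad u_t=u_0+\int_0^th_r\,dr\ \textrm{ on }[0,T].
\end{equation}
In particular, $u$ is constant if $u_{st}\approx0$.

\medskip
\noindent\textbf{Fractional Brownian motion.} Let $\beta$ be a standard fractional Brownian motion on $[0,\infty)$, with continuous paths and index $H\in(\frac12,1)$. For $s\geq0$ and $\tau>0$, the process $r\mapsto\tau^{-H}(\beta_{s+\tau r}-\beta_s)$ has the same law as $\beta$. For a deterministic complex function $h$ of class $\calC^1$, the integral $\int_s^th\,d\beta=(h\beta)_{st}-\int_s^th'\beta\,dr$ has centered Gaussian real and imaginary parts, and \cite[Chapter 5]{nualart}
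\begin{equation}\label{var}
\E\Big|\int_0^1h\,d\beta\Big|^2=H(2H-1)\int_0^1\!\!\int_0^1h(r)\overline{h(r')}\,|r-r'|^{2H-2}\,dr\,dr'.
\end{equation}
The following lemma is the only probabilistic step of the proof.

\begin{lemma}\label{scalar}
Let $Z_t(a)=\int_0^te^{iar}d\beta_r$. For $T>0$ and $0<\gamma<H$, the random variable
$$
K=\sup_{a\in\Rm}\ \sup_{0\leq s<t\leq T}\frac{|Z_{st}(a)|}{(t-s)^\gamma}
$$
has finite expectation.
\end{lemma}

Let $Q$ be a positive trace class operator on $L^2$, with eigenvalues $\lambda_p^2$, $\lambda_p\geq0$, and real orthonormal eigenfunctions $e_p$. Let $(\beta^p)_{p\in\Nm}$ be independent copies of $\beta$. As in \cite{pinaud}, the noise is $B_t=\sum_p\lambda_pe_p\beta^p_t$, under the assumption
\begin{equation}\label{assumQ}
\sum_{p\in\Nm}\lambda_p\|e_p\|_V<\infty.
\end{equation}
Denote by $Z^p$ and $K_p$ the quantities of Lemma \ref{scalar} for $\beta^p$. The $K_p$ all have the same finite mean, so that almost surely
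\begin{equation}\label{event}
\sum_{p\in\Nm}\lambda_p\|e_p\|_VK_p<\infty.
\end{equation}
Using integer $T$ and rational $\gamma$, we obtain an event of probability one on which \eqref{event} holds for all $T$ and all $\gamma<H$. \emph{Outside the proof of Lemma \ref{scalar}, we work with a fixed realization in this event.} The choice $a=0$ shows that the series defining $B$ converges in $\calC^{0,\gamma}(0,T,V)$. In particular, $t\mapsto e^{\pm iB_t}$ is continuous in $\calA$.

\medskip
\noindent\textbf{Pathwise integration.} We use Young's theorem in the following form, see \cite{young} and \cite[Chapter 4]{FH}. Let $(x,y)\mapsto x\cdot y$ be a bounded bilinear map between Banach spaces, and let $x$ and $y$ be $\gamma$-H\"older paths with $\gamma>\frac12$. Then the Riemann sums $\sum_jx_{r_jr_{j+1}}\cdot y_{r_j}$ over partitions of $[s,t]$ converge as the mesh goes to zero, and their limit satisfies
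\begin{equation}\label{young}
\Big\|\int_s^tdx_r\cdot y_r-x_{st}\cdot y_s\Big\|\leq C_0[x]_\gamma[y]_\gamma(t-s)^{2\gamma},
\end{equation}
where $C_0$ depends only on $\gamma$ and on the norm of the bilinear map. Thus $\int_s^tdx_r\cdot y_r\approx x_{st}\cdot y_s$, and the integral is continuous with respect to $x\in\calC^{0,\gamma}$. For scalar paths of this regularity, it coincides with the integral of Z\"ahle used in \cite{pinaud}, see \cite[Theorem 4.2.1]{zahle}.

The second lemma is the linear case of the classical theory of Young equations \cite{lyons}.

\begin{lemma}\label{ode}
Let $X:[0,\infty)\to\calA$ be locally $\gamma$-H\"older, with $\gamma>\frac12$. There is a continuous path $W$ of invertible elements of $\calA$ such that $W_0=I$ and, on every $[0,T]$,
\begin{equation}\label{incW}
W_{st}\approx-iX_{st}W_s\quad\textrm{in }\calA.
\end{equation}
\end{lemma}

\section{Main result}\label{main}

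Let $q\geq0$ be an integer. Following \cite{pinaud}, a \emph{solution} of \eqref{SSE} on $[0,T]$ is a function
$$
\Psi\in\calC^0(0,T,H^q)\cap\calC^{0,\gamma}(0,T,H^{q-2})\quad\textrm{for all }0\leq\gamma<H
$$
such that, with $f=g(\Psi)$, for all $w\in\calC^1(0,T,H^{q+2})$ and $t\in[0,T]$,
\begin{equation}\label{defsol}
(\Psi_t,w_t)-(\Psi_0,w_0)=\int_0^t\big[(\Psi_r,\partial_rw_r)-i(\Psi_r,\Delta w_r)+i(f_r,w_r)\big]dr+i\int_0^t(\Psi_r,w_r\,dB_r).
\end{equation}
The last integral stands for $\sum_p\lambda_p\int_0^t(\Psi_r,e_pw_r)\,d\beta^p_r$. By \eqref{product} with $m=2$, the linear form $b\mapsto(\Psi_r,bw_r)$ on $V$ is $\gamma$-H\"older in $r$. By the continuity of Young's integral in $x$, the series is therefore the Young integral of this form against $B$.

We make the following assumption on $g:H^q\to H^q$.

\medskip
\textbf{H}: There is $\ell\in\{0,\dots,q\}$ such that, for each $M>0$ and some constant $C_M$,
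$$
\|g(u)\|_{H^q}\leq C_M\|u\|_{H^q},\qquad\|g(u)-g(v)\|_{H^\ell}\leq C_M\|u-v\|_{H^\ell}
$$
whenever $\|u\|_{H^q}\leq M$ and $\|v\|_{H^q}\leq M$.

\medskip
Finally, let $\Delta_{B_t}=e^{iB_t}\circ\Delta\circ e^{-iB_t}$. An \emph{evolution operator generated by $i\Delta_{B_t}$} is a family $U(t,s)$, $t\geq s\geq0$, of bounded operators, strongly continuous in $(t,s)$ on $L^2$ and on $H^2$, such that $U(s,s)=I$, $U(t,r)U(r,s)=U(t,s)$ and, for $u\in H^2$,
\begin{equation}\label{evol}
\partial_tU(t,s)u=i\Delta_{B_t}U(t,s)u,\qquad\partial_sU(t,s)u=-iU(t,s)\Delta_{B_s}u\qquad\textrm{in }L^2.
\end{equation}
There is at most one such family: if $\tilde U$ is another, then $r\mapsto\tilde U(t,r)U(r,s)u$ has zero derivative. Its existence is part of the theorem.

\begin{theorem}\label{th1}
Let $q\geq0$ be an integer. Assume \textbf{H}, and assume \eqref{assumQ} with $V=H^k$ for an integer $k\geq\max(q,2)$. Then, almost surely, the following holds for every $\Psi_0\in H^q$. There are a maximal time $T_M\in(0,\infty]$ and a function $\Psi$ on $[0,T_M)$ which is the unique solution of \eqref{SSE} on $[0,T]$ for every $T<T_M$. If $T_M<\infty$, then $\|\Psi_t\|_{H^q}\to\infty$ as $t\to T_M$. The operators $i\Delta_{B_t}$ generate an evolution operator $U$, and
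\begin{equation}\label{repre}
\Psi_t=e^{-iB_t}U(t,0)\Psi_0-ie^{-iB_t}\int_0^tU(t,s)e^{iB_s}g(\Psi_s)\,ds.
\end{equation}
If $\Im\big(g(\Psi)\overline\Psi\big)=0$, then $\|\Psi_t\|_{L^2}=\|\Psi_0\|_{L^2}$ for all $t<T_M$. If $g$ is globally Lipschitz on $H^q$, then $T_M=\infty$.
\end{theorem}

Examples of non-linearities satisfying \textbf{H}, taken from \cite{pinaud}, are $(|x|^{-1}*|\Psi|^2)\Psi$ with $n=3$ and $q=\ell=1$, and $\pm|\Psi|^{2\sigma}\Psi$ with $\sigma\geq\frac12$, $q=2$ and $\ell=0$.

\begin{remark}
Theorem 1 of \cite{pinaud} is the case $k=q+4$, with the additional hypothesis $g(e^{i\theta}u)=e^{i\theta}g(u)$ for real functions $\theta$. We have corrected three slips in its statement. The factor $-i$ in \eqref{repre}, which is dictated by \eqref{SSE}, is missing there. The ball in \textbf{H} is written there with an undefined index $s$, which we read as $q$. Lastly, the maximal interval has to be open at $T_M$.
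\end{remark}

\begin{remark}
The other two methods have a different scope. The change of phase uses only the H\"older regularity of $B$, while Lemma \ref{scalar} uses its law. The random tensor estimate of \cite{CLO} also applies to noises that are rough in space or white in time, which we do not consider.
\end{remark}

To prove the theorem, we construct the propagator $P_t$ of \eqref{SSE} with $g=0$, and show that \eqref{defsol} is equivalent to the Duhamel formula for $P$. The function $P_t^{-1}\Psi_t$ then solves an ordinary differential equation.

\section{Existence theory of the linear equation}\label{linear}

In this section, $T>0$ and $\gamma\in(\frac12,H)$ are arbitrary.

\subsection{Construction of the propagator}

We first define \eqref{defX} with a loss of two derivatives. For $b\in V$, the operator
$$
S_{-t}bS_t-S_{-s}bS_s=(S_{-t}-S_{-s})bS_t+S_{-s}b(S_t-S_s)
$$
has norm at most $C|t-s|\|b\|_V$ in $\calL(L^2,H^{-2})$, by \eqref{group} and \eqref{product}. Hence \eqref{defX} is a Young integral with values in that space, and
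\begin{equation}\label{incX}
X_{st}\approx S_{-s}B_{st}S_s\quad\textrm{in }\calL(L^2,H^{-2}).
\end{equation}
The main point of the paper is that no derivative is actually lost.

\begin{proposition}\label{propX}
We have $X\in\calC^{0,\gamma}(0,T,\calA)$, and $X_t$ is self-adjoint on $L^2$.
\end{proposition}

\begin{proof}
Let $\hat u,\hat w\in\calC_c^\infty(\Rm^n)$. Since $S_r$ is the Fourier multiplier $e^{-ir|\xi|^2}$,
\begin{align*}
(w,X_{st}u)&=\sum_p\lambda_p\int_s^t(S_rw,e_pS_ru)\,d\beta^p_r\\
&=(2\pi)^{-\frac n2}\sum_p\lambda_p\iint Z^p_{st}(|\xi|^2-|\eta|^2)\,\overline{\hat w(\xi)}\,\hat e_p(\xi-\eta)\,\hat u(\eta)\,d\eta\,d\xi.
\end{align*}
The exchange of integrals is the usual Fubini theorem, after an integration by parts in $r$. Let $u^\sharp$ be the function with Fourier transform $|\hat u|$; it has the same Sobolev norms as $u$. We bound $|Z^p_{st}|$ by $K_p(t-s)^\gamma$ and apply \eqref{product}. For $|m|\leq k$, this gives
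\begin{align*}
|(w,X_{st}u)|&\leq(t-s)^\gamma\sum_p\lambda_pK_p\,(w^\sharp,e_p^\sharp u^\sharp)\\
&\leq C(t-s)^\gamma\Big(\sum_p\lambda_pK_p\|e_p\|_V\Big)\|w\|_{H^{-m}}\|u\|_{H^m}.
\end{align*}
By \eqref{event} and density, $X$ extends to a $\gamma$-H\"older path in $\calA$. Since $B$ is real, the Riemann sums of \eqref{defX} are symmetric. Hence $(w,X_tu)=(X_tw,u)$ for $u,w\in H^2$, and then for $u,w\in L^2$.
\end{proof}

Let $W$ be the path given by Lemma \ref{ode} for this $X$, and set
$$
P_t=S_tW_t.
$$

\begin{proposition}\label{propP}
For each integer $|m|\leq k$, the operators $P_t$ and $P_t^{-1}$ are strongly continuous on $H^m$ and uniformly bounded for $t\leq T$, and $P\in\calC^{0,\gamma}(0,T,\calL(H^m,H^{m-2}))$. Moreover, $P_t$ is unitary on $L^2$.
\end{proposition}

\begin{proof}
The path $W^{-1}$ is continuous in $\calA$, by continuity of the inversion. By \eqref{incW} and Proposition \ref{propX}, $W$ is $\gamma$-H\"older in $\calA$ for every $\gamma<H$. With \eqref{group}, this proves the first assertion. Next, $W_{st}^*W_{st}\approx0$ in $\calL(L^2)$ because $2\gamma>1$, so that
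$$
(W^*W)_{st}\approx W_{st}^*W_s+W_s^*W_{st}\approx iW_s^*X_{st}W_s-iW_s^*X_{st}W_s=0.
$$
Thus $W_t^*W_t=I$, and the invertible operator $W_t$ is unitary.
\end{proof}

\subsection{Application to the equation with a source}

The weak, mild and magnetic formulations all express the same expansion of the increments of $\Psi$.

\begin{proposition}\label{equiv}
For $\Psi,f\in\calC^0(0,T,L^2)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Psi\in\calC^{0,\gamma}(0,T,H^{-2})$, and \eqref{defsol} holds for all $w\in\calC^1(0,T,H^{q+2})$ and $t\in[0,T]$;
\item[(b)] $y=P^{-1}\Psi$ satisfies $y_t=\Psi_0-i\int_0^tP_r^{-1}f_r\,dr$ on $[0,T]$;
\item[(c)] $\varphi=e^{iB}\Psi$ belongs to $\calC^1(0,T,H^{-2})$, and $\partial_t\varphi=i\Delta_{B_t}\varphi-ie^{iB_t}f$.
\end{itemize}
\end{proposition}

\begin{proof}
We show that each statement is equivalent to
\begin{equation}\label{germ}
\Psi_{st}\approx-iB_{st}\Psi_s+i(t-s)(\Delta\Psi_s-f_s)\quad\textrm{in }H^{-2}.
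\end{equation}

\textit{Statement (a).} If (a) holds, test functions independent of time give the identity
$$
\Psi_t=\Psi_0-i\int_0^tdB_r\,\Psi_r+i\int_0^t(\Delta\Psi_r-f_r)\,dr\quad\textrm{in }H^{-2},
$$
where the Young integral is that of the product $V\times H^{-2}\to H^{-2}$. Then \eqref{young} yields \eqref{germ}. Conversely, \eqref{germ} implies that $\Psi\in\calC^{0,\gamma}(0,T,H^{-2})$ and that, for any test function $w$,
\begin{align*}
(\Psi_t,w_t)-(\Psi_s,w_s)&=(\Psi_t,w_{st})+(\Psi_{st},w_s)\\
&\approx(t-s)\big[(\Psi_s,\partial_sw_s)-i(\Psi_s,\Delta w_s)+i(f_s,w_s)\big]+i(\Psi_s,B_{st}w_s).
\end{align*}
By \eqref{young}, the increments of the right-hand side of \eqref{defsol} have the same expansion. The difference of the two sides is therefore constant, and it vanishes at $t=0$.

\textit{Statement (b).} From $\Psi_t=S_tW_ty_t$, we have the identity
$$
\Psi_{st}=(I-S_{s-t})\Psi_t+S_sW_{st}y_s+S_sW_ty_{st}.
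$$
In $H^{-2}$, the first term is $\approx i(t-s)\Delta\Psi_s$, by \eqref{group} and the uniform continuity of $(r,t)\mapsto S_r\Psi_t\in L^2$ on compact sets. The second is $\approx-iB_{st}\Psi_s$ by \eqref{incW} and \eqref{incX}, since $y$ is bounded in $L^2$. So \eqref{germ} is equivalent to $S_sW_ty_{st}\approx-i(t-s)f_s$. As $W^{\pm1}$ are continuous in $\calA$, this amounts to $y_{st}\approx-i(t-s)P_s^{-1}f_s$, which is (b) by \eqref{ftc}.

\textit{Statement (c).} From $\Psi_t=e^{-iB_t}\varphi_t$, we have the identity
$$
\Psi_{st}=(e^{-iB_{st}}-1)\Psi_s+e^{-iB_t}\varphi_{st}.
$$
The first term is $\approx-iB_{st}\Psi_s$, because $\|B_{st}\|_{L^\infty}^2\leq C(t-s)^{2\gamma}$. As $e^{\pm iB}$ are continuous in $\calA$, \eqref{germ} is equivalent to $\varphi_{st}\approx i(t-s)e^{iB_s}(\Delta\Psi_s-f_s)$ in $H^{-2}$, which is (c) by \eqref{ftc}.
\end{proof}

\begin{corollary}\label{corU}
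The evolution operator generated by $i\Delta_{B_t}$ exists and is given by
$$
U(t,s)=e^{iB_t}P_tP_s^{-1}e^{-iB_s}.
$$
It is unitary on $L^2$ and strongly continuous on $H^m$ for all integers $|m|\leq k$.
\end{corollary}

\begin{proof}
Define $U$ by this formula for all $s,t\geq0$. In view of Proposition \ref{propP}, only \eqref{evol} needs a proof. Let $u\in H^2$. The implication (b)$\Rightarrow$(c), with $f=0$ and $\Psi_t=P_tP_s^{-1}e^{-iB_s}u$, gives the first equation in $H^{-2}$. Its right-hand side is continuous in $L^2$, so the equation holds in $L^2$. The second equation follows on dividing
$$
U(t,s+h)u-U(t,s)u=-U(t,s+h)\big(U(s+h,s)u-u\big)
$$
by $h$ and letting $h\to0$.
\end{proof}

\section{Back to the non-linear equation}\label{back}

\noindent\textbf{Proof of Theorem \ref{th1}.} \textit{Reduction.} Consider the equation
\begin{equation}\label{eqy}
y_t=\Psi_0+\int_0^tG(r,y_r)\,dr,\qquad G(t,u)=-iP_t^{-1}g(P_tu).
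\end{equation}
Fix $T$ and $M$. Let $\calB_M$ be the closed ball of radius $M$ in $H^q$, equipped with the $H^\ell$ distance; this use of a weaker distance is a classical device, see \cite{kato87}. The ball is closed in $H^\ell$ by Fatou's lemma, hence complete. By \textbf{H} and Proposition \ref{propP}, the map $G:[0,T]\times\calB_M\to H^\ell$ is continuous, and for some $L=L(T,M)>0$,
\begin{equation}\label{boundG}
\|G(t,u)\|_{H^q}\leq L,\qquad\|G(t,u)-G(t,v)\|_{H^\ell}\leq L\|u-v\|_{H^\ell}.
\end{equation}
For a continuous path $y$ in $\calB_M$, the integral in \eqref{eqy} is thus a Riemann integral in $H^\ell$. Applying the first bound to its Riemann sums, and using again that balls of $H^q$ are closed in $H^\ell$, we find
\begin{equation}\label{lip}
\Big\|\int_s^tG(r,y_r)\,dr\Big\|_{H^q}\leq L(t-s).
\end{equation}

We claim that $\Psi=Py$ is a solution of \eqref{SSE} on $[0,T]$ if and only if $y\in\calC^0(0,T,H^q)$ and $y$ solves \eqref{eqy}. In both cases $\Psi$ and $y$ are continuous in $H^q$, so that $f=g(\Psi)$ is continuous in $L^2$ by \textbf{H}. Proposition \ref{equiv} then shows that the two equations are equivalent. It remains to check that $\Psi$ has the required H\"older regularity when $y$ solves \eqref{eqy}. By \eqref{lip}, $y$ is Lipschitz in $H^q$, so $\Psi\in\calC^{0,\gamma}(0,T,H^{q-2})$ for all $\gamma<H$ by Proposition \ref{propP}. This proves the claim.

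\textit{Existence and uniqueness.} Two solutions of \eqref{eqy} in $\calC^0(0,T,H^q)$ take their values in a common ball $\calB_M$. They coincide by \eqref{boundG} and Gronwall's lemma in $H^\ell$.

Let now $t_0<T$, $\|u\|_{H^q}\leq M-1$ and $t_1=\min(T,t_0+\frac1{2L})$. By \eqref{boundG} and \eqref{lip}, the map
$$
y\mapsto u+\int_{t_0}^{\,\cdot}G(r,y_r)\,dr
$$
is a contraction of $\calC^0(t_0,t_1,\calB_M)$ into itself, and its fixed point is Lipschitz in $H^q$. Starting from $t_0=0$, $u=\Psi_0$, and continuing, we obtain a solution of \eqref{eqy} on a maximal interval $[0,T_M)$. Suppose that $T_M<\infty$, and take $T=T_M+1$. The step $\frac1{2L}$ then depends only on $M$, so the solution would extend beyond $T_M$ if $\|y_t\|_{H^q}$ were bounded along a sequence $t\to T_M$. Hence $\|y_t\|_{H^q}\to\infty$, and the same holds for $\Psi$ by Proposition \ref{propP}.

\textit{Remaining assertions.} Formula \eqref{repre} is \eqref{eqy} multiplied by $P_t$, because $B_0=0$ and $P_tP_s^{-1}=e^{-iB_t}U(t,s)e^{iB_s}$ by Corollary \ref{corU}. Since $y$ is of class $\calC^1$ in $L^2$ and $P_t$ is unitary,
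$$
\frac d{dt}\|\Psi_t\|_{L^2}^2=\frac d{dt}\|y_t\|_{L^2}^2=2\Re\big(y_t,-iP_t^{-1}g(\Psi_t)\big)=2\Im\big(\Psi_t,g(\Psi_t)\big),
$$
which gives the conservation of charge. Finally, suppose that $g$ is globally Lipschitz on $H^q$. As $g(0)=0$ by \textbf{H}, we have $\|G(t,u)\|_{H^q}\leq C_T\|u\|_{H^q}$ for $t\leq T$ and all $u\in H^q$. Gronwall's lemma then excludes blow-up in finite time, and $T_M=\infty$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{scalar}}

Fix an integer $N$ such that $(N-1)(H-\frac12)>1$ and $N(H-\gamma)>1$. We start with the smooth random function $F(a)=Z_1(a)$, whose derivative is $F'(a)=\int_0^1ire^{iar}d\beta_r$. The kernel in \eqref{var} is positive, so $\E|F(a)|^2$ and $\E|F'(a)|^2$ are at most $\E\beta_1^2=1$. Moreover, for $a\neq0$,
$$
\E|F(a)|^2=2H(2H-1)\int_0^\infty(1-r)_+\,r^{2H-2}\cos(ar)\,dr\leq2H\Big(\frac\pi{2|a|}\Big)^{2H-1}.
$$
To see the inequality, cut the integral at the zeros of the cosine. The weight $(1-r)_+r^{2H-2}$ is non-negative and non-increasing, so the part $r\geq\frac\pi{2|a|}$ is an alternating sum whose value is non-positive. On the remaining part, the integrand is at most $r^{2H-2}$.

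By the fundamental theorem of calculus,
$$
\sup_a|F(a)|^N\leq|F(0)|^N+N\int_\Rm|F(a)|^{N-1}|F'(a)|\,da.
$$
We take expectations, and use the Cauchy--Schwarz inequality and the Gaussian bound $\E|F(a)|^{2N-2}\leq C(\E|F(a)|^2)^{N-1}$. This gives
$$
c:=\E\sup_a|F(a)|^N\leq C+C\int_\Rm(1+|a|)^{-(N-1)(H-\frac12)}\,da<\infty.
$$
By the scaling of the increments of $\beta$, the process $a\mapsto Z_{st}(a)$ has the same law as $a\mapsto(t-s)^He^{ias}F((t-s)a)$. Therefore
$$
\E\sup_a|Z_{st}(a)|^N=c\,(t-s)^{NH}.
$$
The Garsia--Rodemich--Rumsey inequality \cite{GRR} states that every continuous function $\phi:[0,T]\to\Cm$ satisfies
$$
[\phi]_\gamma^N\leq C_{\gamma,N}\int_0^T\!\!\int_0^T\frac{|\phi_t-\phi_s|^N}{|t-s|^{N\gamma+2}}\,ds\,dt.
$$
We apply it to $\phi_t=Z_t(a)$, bound the numerator by its supremum in $a$, and obtain
$$
\E K^N\leq c\,C_{\gamma,N}\int_0^T\!\!\int_0^T|t-s|^{N(H-\gamma)-2}\,ds\,dt<\infty.
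$$
All the suprema above are measurable, since $Z$ is continuous in $(t,a)$. \qed

\subsection{Proof of Lemma \ref{ode}}

Let $[X]_\gamma$ be the seminorm of $X$ on $[0,T]$, and let $J=[t_0,t_0+\tau]\subset[0,T]$ be such that $(1+C_0)[X]_\gamma\tau^\gamma\leq\frac14$. The $\gamma$-H\"older paths $W:J\to\calA$ with $W_{t_0}=I$ form a complete space for the distance $[W-W']_\gamma$. On this space, set
$$
\Gamma(W)_t=I-i\int_{t_0}^tdX_r\,W_r.
$$
A difference $D=W-W'$ vanishes at $t_0$, so $\sup_J\|D\|_\calA\leq\tau^\gamma[D]_\gamma$, and \eqref{young} gives
$$
[\Gamma(W)-\Gamma(W')]_\gamma\leq(1+C_0)[X]_\gamma\tau^\gamma[D]_\gamma\leq\tfrac14[D]_\gamma.
$$
Hence $\Gamma$ has a fixed point $W$. Comparison with the constant path $W'=I$ yields $[W]_\gamma\leq[X]_\gamma+\frac14[W]_\gamma$. It follows that $\|W_t-I\|_\calA\leq\frac43[X]_\gamma\tau^\gamma\leq\frac13$, so $W_t$ is invertible.

Now divide $[0,\infty)$ into consecutive intervals of this kind, finitely many in each bounded set. On each of them in turn, multiply the fixed point on the right by the value already reached at the left endpoint. The resulting path is invertible and locally $\gamma$-H\"older, and it solves $W_t=I-i\int_0^tdX_r\,W_r$. Then \eqref{incW} follows from \eqref{young}. \qed

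\end{document}
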